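\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumerate,fullpage}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^d_{\ge0}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\xin}{\check{x}}
\newcommand{\xni}{\hat{x}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}

\title{Elimination of Intermediate Species with Sequestration and Delay in Multiscale Deterministic Reaction Networks}
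\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An intermediate species holds back the molecules from which it was formed. Cappelletti and Wiuf gave a condition under which this effect vanishes in a multiscale reaction system, so that solutions converge to those of a network without intermediates. We remove that condition and find the limit when the effect persists. The outcome is decided by a matrix $\Gamma$ computed from the first order reactions of the intermediates. The conclusion of Cappelletti and Wiuf holds if and only if $\Gamma=0$. If $\Gamma$ is finite and the sequestering reactions follow mass action, the solutions converge, locally uniformly for positive times, to the solution of an explicit system that combines a total quasi-steady state relation with a delay term. Any number of time and concentration scales is allowed, and no stability hypothesis is needed. If $\Gamma$ is infinite, a rescaled reaction rate collapses to zero, and we show by an example that a limit need not exist. We also give conditions for convergence on unbounded time intervals.
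\end{abstract}

\section{Introduction}

Biochemical models are often simplified by leaving out complexes that form and break up along a reaction path. Feliu and Wiuf \cite{FW} formalised such complexes as intermediate species and defined a reduced network without them. Cappelletti and Wiuf \cite{CW} studied the dynamics when rates and abundances scale with a large parameter $N$. Their main result \cite[Theorem 8.5]{CW} says that the rescaled solutions converge to those of the limit of the reduced network, uniformly on compact time intervals. It rests on a hypothesis \cite[Assumption 4]{CW} that makes the material held in intermediates negligible.

That hypothesis fails in basic situations. It excludes the scaling in which an enzyme saturates, and hence the Michaelis--Menten rate law. It also excludes intermediates that cause a visible delay. Both effects occur in the mass-action system
\begin{equation}\label{eq:intro}
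E+S\xrightleftharpoons[N^2]{N^2}H_1\xrightarrow{\;N\;}H_2\xrightarrow{\;1\;}H_3\xrightarrow{\;1\;}E+P,\qquad H_2\xrightarrow{\;N\;}E+S .
\end{equation}
The reduced network is $E+S\to E+P$, with rate constant $N^2/(N+1)^2\to1$, but it does not describe the dynamics. The actual limit, with $f=z_Ez_S$, is
\begin{equation}\label{eq:introlimit}
\frac{d}{dt}(z_E+2f+\xi)=0,\qquad \frac{d}{dt}(z_S+2f)=-f,\qquad \frac{d\xi}{dt}=f-\xi,\qquad \frac{dz_P}{dt}=\xi .
\end{equation}
The term $2f$ is material sequestered in $H_1$ and $H_2$, on two different fast time scales, and $\xi$ is the delay caused by $H_3$.

We prove a convergence theorem of this kind for arbitrary networks of intermediates. For mass-action kinetics with rate constants $\kappa N^\eta$, we keep from \cite{CW} only the requirement that the reduced network evolves on a time scale of order one. The exponents then fall into three classes, according to a limiting \emph{load matrix} $\Gamma$.
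\begin{itemize}
\item If $\Gamma=0$, the intermediates can be ignored. This condition is necessary and sufficient, and it is strictly weaker than the one in \cite{CW}.
\item If $\Gamma$ is finite, the solutions converge to the solution of the explicit system \eqref{eq:limit}.
\item If $\Gamma$ has an infinite entry, there is no limit with positive concentrations, and there may be no limit at all.
\end{itemize}
The second case is the main result. Reductions in terms of total concentrations are classical for two time scales \cite{BBS,KJ,FLWW}. Singular perturbation methods for more scales \cite{CT,KW,Des} require a chain of attracting manifolds, to be verified for the model at hand. Here no such condition is imposed. We show that the residence times in the intermediates concentrate on finitely many scales, and that on each scale an entropy rules out all dynamics other than equilibrium. We also address the questions on long term behaviour raised in \cite[Section 9.1]{CW}.

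Sections \ref{sec:def} and \ref{sec:multi} fix the setting. The load matrix and the limiting system are introduced in Sections \ref{sec:load} and \ref{sec:limit}, and the results are stated in Section \ref{sec:results}. Section \ref{sec:disc} contains counterexamples and a comparison with earlier work. The proofs are in Section \ref{sec:proofs}.

\section{Definitions and background}\label{sec:def}

For vectors $u,y,\alpha$ we write $u^y=\prod_ku_k^{y_k}$ and $N^\alpha u=(N^{\alpha_k}u_k)_k$. Inequalities between vectors or matrices are entrywise, $e_k$ is the $k$th unit vector, and $a_N\ll b_N$ means $a_N/b_N\to0$. We put $(G*\varphi)(t)=\int_0^tG(t-s)\varphi(s)\,ds$. An \emph{exponential polynomial} is a linear combination of functions $t^je^{\zeta t}$ with $\zeta\in\mathbb C$.

A reaction system consists of finitely many reactions $y\to y'$ between complexes, which are non-negative integer combinations of species. Each reaction has a continuous rate function $\lambda_{y\to y'}\ge0$ that vanishes when a reactant is absent. The concentrations form a maximal non-negative solution of $x'=\sum(y'-y)\lambda_{y\to y'}(x)$.

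\begin{definition}[\cite{FW}]
Species $H_1,\dots,H_n$ are \emph{intermediates} if each $H_\ell$ occurs in no complex other than $H_\ell$, and lies on a reaction path that begins and ends in complexes free of intermediates.
\end{definition}

Let $\xin\in\RR^n_{\ge0}$ and $\xni\in\Rp$ be the concentrations of the intermediates and of the other $d$ species.

\begin{assumption}\label{ass:lin}
Reactions that consume an intermediate have mass-action kinetics. The remaining rate functions depend only on $\xni$.
\end{assumption}

Let $\mathcal R_0$ be the set of reactions without intermediates. Let $\En$ be the set of \emph{entry reactions} $r\colon y_r\to H_{\ell(r)}$, where $y_r$ is free of intermediates. For constant matrices $L$ and $Q$, the equations read
\begin{equation}\label{eq:ode}
\xin'=L\xin+\sum_{r\in\En}e_{\ell(r)}\lambda_r(\xni),\qquad
\xni'=\sum_{y\to y'\in\mathcal R_0}(y'-y)\lambda_{y\to y'}(\xni)-\sum_{r\in\En}y_r\lambda_r(\xni)+Q\xin .
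\end{equation}
As in \cite{CWs}, we regard the rate constants of the intermediates as the jump rates of a Markov chain. The chain stops when it reaches a complex free of intermediates, which happens almost surely. In particular $L$ is invertible. For the chain started at $H_\ell$, let $\tau_\ell$ be the stopping time and $Y_\ell\in\mathbb N^d$ the final complex. With $J=-QL^{-1}$,
\begin{equation}\label{eq:J}
Je_\ell=\EE[Y_\ell],\qquad Je^{tL}e_\ell=\EE[Y_\ell;\tau_\ell>t].
\end{equation}
We abbreviate $\tau_r=\tau_{\ell(r)}$ and $Y_r=Y_{\ell(r)}$. The \emph{reduced system} of \cite{FW,CW} retains $\mathcal R_0$ and replaces each entry reaction $r$ by the reactions $y_r\to y'$, with rates $\PP(Y_r=y')\lambda_r$.

\section{The multiscale setting}\label{sec:multi}

The kinetics now depend on $N$, which we indicate by a superscript. Fix $\alpha\in\RR^d$ and $\beta\in\RR^{\En}$, and set
\begin{gather*}
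u^N(t)=N^{-\alpha}\xni^N(t),\qquad f_r^N(u)=N^{-\beta_r}\lambda_r^N(N^\alpha u),\\
F^N(u)=N^{-\alpha}\Big(\sum_{y\to y'\in\mathcal R_0}(y'-y)\lambda^N_{y\to y'}(N^\alpha u)+\sum_{r\in\En}\EE[Y_r^N-y_r]\,\lambda^N_r(N^\alpha u)\Big).
\end{gather*}
Thus $F^N$ is the rescaled vector field of the reduced system. We write $f^N=(f^N_r)_{r\in\En}$.

\begin{assumption}\label{ass:bal}
On compact subsets of $\Rp$, $f^N\to f$ and $F^N\to F$ uniformly. The limits are locally Lipschitz, and no $f_r$ vanishes identically. Moreover,
\begin{equation}\label{eq:bal}
\sup_N\,N^{\beta_r-\alpha_k}\,\EE|Y^N_{rk}-y_{rk}|<\infty\qquad\text{for all $k$ and $r$.}
\end{equation}
\end{assumption}

This follows from the scaling hypotheses and Assumptions 2 and 3 of \cite{CW}, and their limiting reaction system is $z'=F(z)$. Indeed, \eqref{eq:bal} says that the reduced reactions arising from $r$ change each rescaled concentration at a bounded rate. It puts no restriction on the lifetimes of the intermediates. An entry reaction may be arbitrarily fast, provided it mostly returns its reactants.

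We allow intermediates to be present initially. Define the non-decreasing function
\[
b^N(t)=u^N(0)+N^{-\alpha}\sum_\ell\xin^N_\ell(0)\,\EE[Y^N_\ell;\tau^N_\ell\le t].
\]
The initial conditions are \emph{admissible} if $b^N(t)\to b(t)$ for every $t>0$, where $b$ is continuous on $[0,\infty)$. By monotonicity, the convergence is then locally uniform on $(0,\infty)$. The case treated in \cite{CW} is $\xin^N(0)=0$ and $u^N(0)\to b\in\Rp$. We call it an \emph{empty start}.

\section{The load of the intermediate species}\label{sec:load}

Define $d\times|\En|$ matrices by
\[
G^N_{kr}(t)=N^{\beta_r-\alpha_k}\,\EE[Y^N_{rk};\tau^N_r>t],\qquad \Gamma^N(s)=\int_0^\infty e^{-st}G^N(t)\,dt .
\]
The entries of $G^N$ are non-negative and non-increasing. By \eqref{eq:ode} and \eqref{eq:J}, the derivative of $u^N+N^{-\alpha}J^N\xin^N$ is $F^N(u^N)$. Solving the linear equation for $\xin^N$ gives the exact identity
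\begin{equation}\label{eq:exact}
u^N(t)+\big(G^N*f^N(u^N)\big)(t)=b^N(t)+\int_0^tF^N(u^N(s))\,ds .
\end{equation}
The convolution is the material waiting in intermediates formed after time $0$. By \eqref{eq:J},
\begin{equation}\label{eq:Gamma}
\Gamma^N_{kr}(s)=N^{\beta_r-\alpha_k}\,e_k^\top J^N(sI-L^N)^{-1}e_{\ell(r)},
\end{equation}
which is a rational function of $s$ of degree at most $n$.

\begin{definition}
The \emph{load matrix} is $\Gamma(s)=\lim_{N\to\infty}\Gamma^N(s)$, $s>0$, with entries in $[0,\infty]$.
\end{definition}

We assume throughout that this limit exists, which is no real restriction. If the rate constants of the intermediates have the form $\kappa N^\eta$, with arbitrary real exponents, then \eqref{eq:Gamma} is a quotient of finite linear combinations of powers of $N$, so it converges. In general, $\Gamma^N(s)$ is non-increasing and $s\Gamma^N(s)$ is non-decreasing in $s$, so the limit exists along subsequences. The same monotonicity shows that whether an entry is zero, finite or infinite does not depend on $s$.

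\begin{example}[part 1]\label{ex:mm}
Consider the mass-action system
\[
E+S\xrightleftharpoons[\kappa_2N^\eta]{\kappa_1}H\xrightarrow{\kappa_3N^\eta}E+P,\qquad \eta>0,
\]
with $\alpha_E=0$ and $\alpha_S=\alpha_P=\beta=\sigma$. Assumption \ref{ass:bal} holds for every $\sigma$. We have $\Gamma_S=\Gamma_P=0$ and $\Gamma^N_E(s)=N^\sigma/(s+(\kappa_2+\kappa_3)N^\eta)$. So $\Gamma$ is zero for $\sigma<\eta$, finite and non-zero for $\sigma=\eta$, and infinite for $\sigma>\eta$. Only the first case is covered by \cite{CW}.
\end{example}

\begin{example}[part 1]\label{ex:intro}
In \eqref{eq:intro}, take $\alpha=0$ and $\beta=2$. Then $N^2(sI-L^N)^{-1}e_1\to(1,1,1/(s+1))$, and hence
\[
\Gamma_E(s)=2+\frac1{s+1},\qquad \Gamma_S(s)=2,\qquad \Gamma_P(s)=\frac1{s+1}.
\]
\end{example}

\section{The limiting system}\label{sec:limit}

For an entry reaction with $y_r\ne0$, let $a_r=\min\{\alpha_k:y_{rk}>0\}$. Let $\bar y_r$ be the part of $y_r$ formed by its scarcest reactants: $\bar y_{rk}=y_{rk}$ if $\alpha_k=a_r$, and $\bar y_{rk}=0$ otherwise. If $y_r=0$, put $\bar y_r=0$.

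\begin{proposition}\label{prop:structure}
Suppose that Assumptions \ref{ass:lin} and \ref{ass:bal} hold and that $\Gamma$ is finite. Then
\[
\Gamma(s)=M+\int_0^\infty e^{-st}g(t)\,dt,\qquad Me_r=m_r\bar y_r,\qquad g(t)=Ce^{tA}B .
\]
Here $m_r\ge0$, with $m_r=0$ if $y_r=0$. The entries of $g$ are non-negative and non-increasing, and $A$ is a $q\times q$ matrix with $0\le q\le n$.
\end{proposition}

We call $r$ \emph{sequestering} if $m_r>0$. These are the only reactions whose kinetics we need to restrict.

\begin{assumption}\label{ass:ma}
If $r$ is sequestering, then $f_r(u)=c_r(u)\,u^{\bar y_r}$, where $c_r\ge0$ is locally Lipschitz and depends only on those $u_k$ with $\alpha_k>a_r$.
\end{assumption}

The assumption holds for mass-action kinetics, and it is void if $M=0$. For $\mu\in\RR^{\En}_{\ge0}$ supported on the sequestering reactions, put
\[
\Phi_\mu(u)=u+\sum_r\mu_r\bar y_rf_r(u).
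\]

\begin{lemma}\label{lem:Phi}
Under Assumption \ref{ass:ma}, $\Phi_\mu$ is a bijection of $\Rp$. Its inverse $\Psi_\mu$ is locally Lipschitz on $\Rp$ and maps positive vectors to positive vectors.
\end{lemma}

Write $\Phi=\Phi_m$ and $\Psi=\Psi_m$. The \emph{limiting system} is the following equation for a continuous function $z$ with values in $\Rp$:
\begin{equation}\label{eq:limit}
z(t)+Mf(z(t))+\int_0^tg(t-s)f(z(s))\,ds=b(t)+\int_0^tF(z(s))\,ds .
\end{equation}
For constant $b$ it is an ordinary differential equation for the total concentrations $w=\Phi(z)$ and at most $n$ further variables:
\begin{equation}\label{eq:limitode}
z=\Psi(w),\qquad (w+C\xi)'=F(z),\qquad \xi'=A\xi+Bf(z),\qquad w(0)=b,\quad\xi(0)=0 .
\end{equation}

\setcounter{example}{0}
\begin{example}[part 2]
Let $\sigma=\eta$ and $K_M=(\kappa_2+\kappa_3)/\kappa_1$. Then \eqref{eq:limitode} gives $z_E(1+z_S/K_M)=b_E$ and the Michaelis--Menten law $z_S'=-\kappa_3b_Ez_S/(K_M+z_S)$.
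\end{example}

\begin{example}[part 2]
Here $M=(2,2,0)^\top$ and $g(t)=e^{-t}(1,0,1)^\top$, so \eqref{eq:limitode} becomes \eqref{eq:introlimit}.
\end{example}

\section{Convergence results}\label{sec:results}

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{ass:lin} and \ref{ass:bal} hold and that the initial conditions are admissible.
\begin{enumerate}[(a)]
\item Let $\Gamma$ be finite and let Assumption \ref{ass:ma} hold. Then \eqref{eq:limit} has a unique solution $z$ on a maximal interval $[0,T_{\max})$, with $T_{\max}>0$. Whenever $0<t_0<T<T_{\max}$, the solution $u^N$ exists on $[0,T]$ for large $N$, and
\[
\lim_{N\to\infty}\ \sup_{t\in[t_0,T]}\|u^N(t)-z(t)\|=0 .
\]
For an empty start, $u^N_k\to z_k$ uniformly on $[0,T]$ if the $k$th row of $M$ is zero.
\item Let $\Gamma_{kr}=\infty$ for some $k$ and $r$. The functions $u^N$, for large $N$, are uniformly bounded on some interval $[0,T]$, and on every such interval
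\[
\lim_{N\to\infty}\int_0^Tf_r(u^N(t))\,dt=0 .
\]
\end{enumerate}
\end{theorem}

The restriction $t_0>0$ cannot be dropped in general, since $z(0)=\Psi(b)$ may differ from $b$. The first corollary gives the exact range of validity of the approximation in \cite{CW}, for general kinetics.

\begin{corollary}\label{cor:zero}
Under Assumptions \ref{ass:lin} and \ref{ass:bal}, the following are equivalent.
\begin{enumerate}[(i)]
\item $\Gamma=0$.
\item For every empty start, $u^N$ converges to the solution of $z'=F(z)$, $z(0)=b$, uniformly on every interval $[0,T]$ on which that solution exists.
\end{enumerate}
\end{corollary}

\begin{remark}
Assumption 4 of \cite{CW} is strictly stronger than $\Gamma=0$. Consider $S\xrightarrow{1}H$, $H\xrightarrow{N}P_1$ and $H\xrightarrow{1/N}P_2$, with $\alpha_S=\alpha_{P_1}=0$ and $\alpha_{P_2}=-2$. All entries of $\Gamma^N$ are at most $1/N$. That assumption would require $N^2\exp(-\eps N^{-2}(N+N^{-1}))\to0$, which is false.
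\end{remark}

For mass-action kinetics, part (a) covers every scaling in which the concentrations stay at the orders of magnitude assigned to them.

\begin{corollary}\label{cor:ma}
Consider a mass-action system with rate constants of the form $\kappa N^\eta$ that satisfies Assumption \ref{ass:bal}, with an empty start and $b$ positive. Then $u^N$ converges pointwise on some interval $(0,T]$ to a function with positive entries if and only if $\Gamma$ is finite. In that case the limit solves \eqref{eq:limitode}.
\end{corollary}

We turn to unbounded time intervals. Let $\mathcal S$ be the span of the reaction vectors of the reduced network, and let $\Pi^N$ be the orthogonal projection onto $(N^{-\alpha}\mathcal S)^\perp$. The Pl\"ucker coordinates of $N^{-\alpha}\mathcal S$ are constant multiples of powers of $N$, so $\Pi^N$ converges to a projection $\Pi$. Since $\Pi^NF^N=0$, the solution $\omega=(w,\xi)$ of \eqref{eq:limitode} stays in
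\[
\Omega=\{(w,\xi): w\ge0,\ \Pi(w+C\xi-b)=0\}.
\]
An equilibrium $\omega^*\in\Omega$ is \emph{attracting in $\Omega$} if there are $\eps_0>0$ and a function $\rho(t)\to0$ with the following property: every solution $\tilde\omega\colon[0,t]\to\Omega$ of the differential equation in \eqref{eq:limitode} with $\|\tilde\omega(0)-\omega^*\|\le\eps_0$ satisfies $\|\tilde\omega(t)-\omega^*\|\le\rho(t)$. For $q=0$, the set $\Omega$ is a compatibility class, and asymptotic stability within the class implies this property.

\begin{theorem}\label{thm:long}
In the setting of Theorem \ref{thm:main}(a), with an empty start, suppose that
\begin{equation}\label{eq:tail}
\lim_{t\to\infty}g(t)=0\qquad\text{and}\qquad\lim_{K\to\infty}\limsup_{N\to\infty}\int_K^\infty\|\Pi^NG^N(t)\|\,dt=0 .
\end{equation}
If $\omega(t)$ converges as $t\to\infty$ to an equilibrium that is attracting in $\Omega$, then for every $t_0>0$
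\[
\lim_{N\to\infty}\ \sup_{t\ge t_0}\|u^N(t)-z(t)\|=0 .
\]
If $M=0$, one may take $t_0=0$.
\end{theorem}

The second condition in \eqref{eq:tail} is void when the reduced network has no conservation law. Both conditions hold if $\Gamma^N(0)\to\lim_{s\downarrow0}\Gamma(s)<\infty$, because then $\int_K^\infty G^N\to\int_K^\infty g<\infty$. This is the case in Example \ref{ex:mm} for $\sigma\le\eta$.

\section{Discussion}\label{sec:disc}

\subsection{Limits of the convergence theorem}

One might hope that mass-action systems satisfying Assumption \ref{ass:bal} always converge for $t>0$, perhaps to a limit on the boundary of the orthant. This is false when $\Gamma$ is infinite. In the examples below, a species and its unscaled concentration have the same name.

\begin{example}[infinite load]
Consider the mass-action system
\begin{gather*}
0\xrightarrow{N}X_1,\qquad 0\xrightarrow{N}Z_2,\qquad X_1\xrightarrow{N}X_1+X_2,\qquad X_2\xrightarrow{N}X_2+Z_1,\\
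X_i+Z_i\xrightleftharpoons[1]{N^3}H_i\quad(i=1,2),\qquad X_1+E\xrightleftharpoons[N^2]{N^2}H_3,
\end{gather*}
with $\alpha_{X_1}=\alpha_{Z_2}=1$, $\alpha_{X_2}=2$, $\alpha_{Z_1}=3$ and $\alpha_E=-2$. Every intermediate returns its reactants and $F^N$ does not depend on $N$, so Assumption \ref{ass:bal} holds. Start from $X_1=3/2$, $X_2=1$, $E=N^{-2}$, with all other concentrations zero. This is an empty start.

We work on $[0,1]$, where $H_3\le N^{-2}$. As long as $X_1,X_2\in[1/4,2]$, we have $(Z_i+H_i)'\le2N$, so $H_i\le2N$. Hence $Z_i'\le4N-N^3Z_i/4$ and $Z_i\le16N^{-2}$. The complex number $\zeta=(X_1-Z_1+H_3-1)+\mathrm i(X_2-Z_2-1)$ then satisfies
\[
\zeta'=\mathrm iN\big((X_1-1)+\mathrm i(X_2-1)\big)=\mathrm iN\zeta+O(N^{-1}),\qquad\zeta(0)=\tfrac12 .
\]
Therefore $X_1=1+\frac12\cos Nt+O(N^{-1})$ and $X_2=1+\frac12\sin Nt+O(N^{-1})$. For large $N$, the bounds on $X_1,X_2$ thus persist on all of $[0,1]$. Finally, $u_E^N=N^2E$ solves $(u_E^N)'=N^2(1-(1+X_1)u_E^N)$, which gives
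\[
u^N_E(t)=\frac1{2+\frac12\cos Nt}+O\big(N^{-1}+e^{-N^2t}\big).
\]
The rescaled solutions are bounded, but no subsequence converges, even in measure.
\end{example}

Nor can Assumption \ref{ass:ma} be dropped.

\begin{example}[general kinetics]
Consider $X_i\rightleftharpoons H_i$, $i=1,2$, with forward rates $Nf_i(X_1,X_2)$, backward rate constants $N$, and $\alpha=0$. Then $\Gamma=I$. Choose Lipschitz rate functions with $f_1=3-X_1+X_2$ and $f_2=5-X_1-X_2$ on $[1/2,3/2]^2$. The initial condition $(X_1,X_2,H_1,H_2)=(3/2,1,5/2,3)$ is admissible, with $b=(4,4)$. The solution is $X_1=1+\frac12\cos Nt$, $X_2=1+\frac12\sin Nt$, which has no limit.
\end{example}

\subsection{Long term behaviour}

Cappelletti and Wiuf ask which conditions make their approximation valid as $t\to\infty$, and whether a failure requires some instability \cite[Section 9.1]{CW}. Theorem \ref{thm:long} gives such conditions. The answer to the second question is no.

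\begin{example}
Take $X_1\rightleftharpoons X_2$ with both rate constants $1$, and $X_1\rightleftharpoons H$ with both rate constants $1/N$. With $\alpha=0$ and $\beta=-1$, all the assumptions of \cite{CW} hold. The limiting system is $X_1\rightleftharpoons X_2$, which has a globally stable equilibrium in each class. For an empty start with $X_1+X_2=1$, we have $z(t)\to(1/2,1/2)$. However, $u^N(t)\to(1/3,1/3)$ for every $N$. Here $G^N(t)=N^{-1}e^{-t/N}e_1$, and the second condition in \eqref{eq:tail} fails.
\end{example}

\subsection{Relation to other approaches}

For $g=0$, system \eqref{eq:limitode} has the form of the total quasi-steady state approximation \cite{BBS}, which was extended to enzymatic networks in \cite{KJ}. Feliu, Lax, Walcher and Wiuf \cite{FLWW} derive two-scale reductions for the larger class of non-interacting species, locally and under an eigenvalue condition. Fast reaction limits with one fast scale and detailed balance are treated in \cite{Bothe,MPS}. The methods of \cite{CT,KW,Des} allow several scales and general networks, subject to hyperbolicity conditions. Theorem \ref{thm:main} is confined to intermediates. In return it needs no such condition, allows initial values on the boundary, and gives the limit directly from \eqref{eq:Gamma}. The proof uses compactness and does not give a rate of convergence.

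A delay formulation similar to \eqref{eq:exact} is used in \cite{CW}; see \cite{FKV} for a general formalism of response functions. The convexity argument for Lemma \ref{lem:Phi} and the logarithmic entropy are classical \cite{HJ}. The functional in Lemma \ref{lem:ancient} adapts the Lyapunov--Krasovskii functionals for complex balanced systems with delays \cite{LHPS,LPH}. Theorem \ref{thm:long} is a multiscale counterpart of Hoppensteadt's theorem \cite{Hop,LSW}.

\section{Proofs}\label{sec:proofs}

Assumptions \ref{ass:lin} and \ref{ass:bal} are in force. The letter $K$ denotes constants that may change from line to line.

\subsection*{Proof of Lemma \ref{lem:Phi}}

A \emph{level} is the set of species with a given value of $\alpha_k$. On level $a$, the components of $\Phi_\mu$ are
\[
\phi_c(v)=v+\sum_{r:\,a_r=a}c_r\bar y_rv^{\bar y_r}.
\]
Here $v$ collects the concentrations on that level, and the $c_r\ge0$, into which $\mu_r$ has been absorbed, are locally Lipschitz functions of the higher levels. Note that $v\le\phi_c(v)$, and that $v_k=0$ if and only if $\phi_c(v)_k=0$. We solve from the highest level downwards. It suffices to show that $\phi_c$ is a bijection, and that $\|v-v'\|\le K\|\phi_c(v)-\phi_c(v')\|$ with $K$ uniform for bounded $v,v',c$.

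For positive $w$, the solutions $v=e^\theta$ of $\phi_c(v)=w$ are the critical points of
\[
\theta\mapsto\sum_k(e^{\theta_k}-w_k\theta_k)+\sum_rc_re^{\bar y_r\cdot\theta}.
\]
This function is strictly convex and coercive, so there is exactly one solution. If $w$ has zero entries, apply the same argument on the corresponding face of the orthant.

At positive $v$, the Jacobian of $\phi_c$ is $I+\Sigma\,\mathrm{diag}(v)^{-1}$, where $\Sigma=\sum_rc_rv^{\bar y_r}\bar y_r\bar y_r^\top$ is positive semidefinite. Its determinant is therefore at least $1$. Its entries are polynomials in $(v,c)$, so its inverse is bounded on bounded sets. Hence $\phi_c^{-1}$ is $C^1$ on the open orthant and Lipschitz on bounded boxes, uniformly for bounded $c$. The required inequality follows for positive $v,v'$, and on the boundary by continuity.\qed

\subsection*{Preliminary results}

The first lemma splits the kernel into finitely many time scales. We suppress the dependence of $\eps_i$ and $\delta_i$ on $N$.

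\begin{lemma}\label{lem:scales}
Let $\Gamma$ be finite. Every subsequence has a further subsequence along which there are $p\ge0$ and scales $\eps_1\ll\dots\ll\eps_p\ll\eps_{p+1}=1$ with the following properties. Put $\delta_0=0$, $\delta_i=\sqrt{\eps_i\eps_{i+1}}$ for $1\le i\le p$, $\delta_{p+1}=\infty$, and $G_i^N=G^N\mathbf 1_{[\delta_{i-1},\delta_i)}$.
\begin{enumerate}[(a)]
\item For $i\le p$, $\eps_iG^N_i(\eps_i\,\cdot)\to G_i$ in $L^1(0,\infty)$, and $G_i(t)e_r=\gamma_{ir}(t)\bar y_r$. Each $\gamma_{ir}$ is a non-negative, non-increasing, integrable exponential polynomial, equal to zero if $y_r=0$.
\item $G^N_{p+1}\to g$ pointwise on $(0,\infty)$ and in $L^1(0,T)$ for every $T$. The entries of $g$ are non-negative, non-increasing exponential polynomials.
\item $\Gamma(s)=\sum_{i\le p}\int_0^\infty G_i+\int_0^\infty e^{-st}g(t)\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of scales.} The entries of $\Gamma^N$ are rational of degree at most $n$. Along a subsequence, each entry either vanishes identically or has a fixed number of zeros and poles. We may also assume that the modulus of each zero and pole is bounded or tends to infinity, and that the ratio of any two unbounded moduli converges in $[0,\infty]$. Group the unbounded moduli into classes of comparable size, with representatives $1/\eps_1\gg\dots\gg1/\eps_p$. Put $\eps_0=0$.

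\emph{There is no mass between the scales.} Fix a non-zero entry $\phi^N=\Gamma^N_{kr}$ and $0\le i\le p$. Say that a sequence $s_N$ lies in gap $i$ if $s_N\eps_i\to0$ and $s_N\eps_{i+1}\to\infty$. For such a sequence and any zero or pole $\zeta_N$, the quantity $|s_N-\zeta_N|$ is asymptotic to $s_N$ or to $|\zeta_N|$. Which of the two occurs depends only on $i$ and on the class of $\zeta_N$. Hence
\[
\phi^N(s_N)=(1+o(1))\,c_Ns_N^{\nu},
\]
where $c_N>0$ and $\nu\in\mathbb Z$ are the same for all sequences in the gap. Recall that $\phi^N\le\phi^N(1)\le K$ on $[1,\infty)$.

If $\nu\ne0$, choose $R_N\to\infty$ so slowly that $s_NR_N$ and $s_N/R_N$ both lie in the gap. The bound on $\phi^N$ at one of these points gives $\phi^N(s_N)=O(1/R_N)\to0$. Thus, whatever $\nu$ is, $\phi^N(s_N)-\phi^N(s_N')\to0$ for any two sequences in the same gap. In gap $0$ we have $\nu<0$, because $\phi^N(\infty)=0$, and so $\phi^N(s_N)\to0$.

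For $0<t\le t'$,
\[
(e^{-1/2}-e^{-1})\int_t^{t'}G^N_{kr}\le\phi^N\Big(\frac1{2t'}\Big)-\phi^N\Big(\frac1t\Big),\qquad e^{-1}\int_0^{t'}G^N_{kr}\le\phi^N\Big(\frac1{t'}\Big).
\]
Consequently,
\begin{equation}\label{eq:gap}
\int_0^{t'_N}G^N\to0\ \text{ if }t'_N\ll\eps_1,\qquad\int_{t_N}^{t_N'}G^N\to0\ \text{ if }\eps_i\ll t_N\le t_N'\ll\eps_{i+1}.
\end{equation}

\emph{Convergence on each scale.} For $1\le i\le p+1$, the function $\eps_iG^N(\eps_it)$ is non-increasing and bounded by $t^{-1}e^{\eps_it}\Gamma^N(1)$. By Helly's theorem, a subsequence converges pointwise and locally boundedly on $(0,\infty)$. Call the limit $G_i$, and put $g=G_{p+1}$.

By \eqref{eq:gap} and a diagonal argument, the mass of $G^N_i$ on $[0,\eps_i/R]$ tends to zero when first $N\to\infty$ and then $R\to\infty$. For $i\le p$, the same holds on $[R\eps_i,\infty)$. This proves the convergence in $L^1$. It also proves (c), by dominated convergence on $[1,\infty)$.

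For $i\le p$ and $s>0$, we have
\[
\int_{\delta_i}^\infty e^{-st/\eps_i}G^N(t)\,dt\le e^{-(s/\eps_i-1)\delta_i}\,\Gamma^N(1)\to0 ,
\]
and therefore
\[
\Gamma^N(s/\eps_i)\to\sum_{j<i}\int_0^\infty G_j+\int_0^\infty e^{-st}G_i(t)\,dt .
\]
A finite pointwise limit of rational functions of degree at most $n$ is rational, as one sees by normalising the joint coefficient vector of numerator and denominator. So each $G_i$, including $g$, has a rational Laplace transform that vanishes at infinity. Its entries are thus exponential polynomials.

\emph{The columns of $G_i$.} By \eqref{eq:bal}, uniformly in $t$,
\[
G^N_{kr}(t)=y_{rk}N^{\beta_r-\alpha_k}\,\PP(\tau^N_r>t)+O(1).
\]
For $i\le p$, the error vanishes after multiplication by $\eps_i$. If $y_r=0$, this gives $G_ie_r=0$. Otherwise, take a reactant $k$ with $\alpha_k=a_r$ to see that $\eps_iN^{\beta_r-a_r}\PP(\tau^N_r>\eps_it)$ has a limit $\gamma_{ir}(t)$. Since $y_{rk}N^{a_r-\alpha_k}\to\bar y_{rk}$ for every $k$, part (a) follows.
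\end{proof}

The next lemma shows that no dynamics survives on a fast scale.

\begin{lemma}\label{lem:ancient}
Let Assumption \ref{ass:ma} hold. Let $\mu_r\ge0$, and let $\gamma_r$ be non-negative, non-increasing, integrable exponential polynomials. Suppose that $\mu_r$ and $\gamma_r$ vanish unless $r$ is sequestering, and put $\mu_r^+=\mu_r+\int_0^\infty\gamma_r$. If $v\colon(-\infty,0]\to\Rp$ is bounded and continuous, and
\begin{equation}\label{eq:ancient}
\Phi_\mu(v(t))+\sum_r\bar y_r\int_0^\infty\gamma_r(s)f_r(v(t-s))\,ds=w\qquad\text{for all }t\le0,
\end{equation}
then $v$ is identically equal to $v^*=\Psi_{\mu^+}(w)$.
\end{lemma}

\begin{proof}
We use induction on the levels, starting from the highest. Once $v=v^*$ on the levels above $a$, the factors $c_r$ on level $a$ are constant and can be absorbed into $\mu_r$ and $\gamma_r$. So we may assume that there is a single level and that $f_r(v)=v^{\bar y_r}$. If $w_k=0$, then $v_k\equiv0=v_k^*$, and we delete species $k$ together with the reactions that contain it. Hence we may assume that $w$ and $v^*$ are positive.

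Put $\psi_r(t)=v(t)^{\bar y_r}$, $\psi_r^*=(v^*)^{\bar y_r}$ and $V=\Phi_\mu(v)$. For any bounded continuous $\psi$,
\begin{equation}\label{eq:diff}
\frac d{dt}\int_0^\infty\gamma_r(s)\psi(t-s)\,ds=\int_0^\infty|\gamma_r'(s)|\big(\psi(t)-\psi(t-s)\big)\,ds .
\end{equation}
Thus $V$ is $C^1$, with bounded derivative
\begin{equation}\label{eq:V}
V'(t)=\sum_r\bar y_r\int_0^\infty|\gamma_r'(s)|\big(\psi_r(t-s)-\psi_r(t)\big)\,ds .
\end{equation}
By Lemma \ref{lem:Phi}, $v$ is Lipschitz. By analyticity, $\gamma_r'\ne0$ almost everywhere unless $\gamma_r\equiv0$.

We claim that $v$ is positive. Suppose that $v_k(t)=0$. Then $V_k(t)=0$, so the left derivative of $V_k$ at $t$ is non-positive. Also $\psi_r(t)=0$ whenever $\bar y_{rk}>0$. By \eqref{eq:V}, $\psi_r$ vanishes on $(-\infty,t]$ for each such $r$ with $\gamma_r\not\equiv0$. Now \eqref{eq:ancient} gives $w_k=0$, a contradiction. So $v$ is positive, and $v=\Psi_\mu(V)$ is $C^1$.

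Let $h(a,c)=a\log(a/c)-a+c$, which is non-negative and vanishes only for $a=c$. Define
\[
\Hh(t)=\sum_kh(v_k(t),v_k^*)+\sum_r\mu_rh(\psi_r(t),\psi_r^*)+\sum_r\int_0^\infty\gamma_r(s)\,h(\psi_r(t-s),\psi^*_r)\,ds .
\]
Since $\bar y_r\cdot\log(v/v^*)=\log(\psi_r/\psi_r^*)$, the first two sums together have derivative $\log(v/v^*)\cdot V'$. We combine \eqref{eq:diff} and \eqref{eq:V} with the identity
\[
h(a',c)-h(a,c)-(a'-a)\log(a/c)=h(a',a)
\]
to obtain
\begin{equation}\label{eq:diss}
\Hh'(t)=-\sum_r\int_0^\infty|\gamma_r'(s)|\,h\big(\psi_r(t-s),\psi_r(t)\big)\,ds\le0 .
\end{equation}
As $\Hh$ is bounded, it has a limit $\Hh_-$ at $-\infty$.

A subsequence of the translates $v(\cdot-j)$, $j\in\mathbb N$, converges locally uniformly to a bounded solution $\tilde v$ of \eqref{eq:ancient}. Its entropy is identically $\Hh_-$. By \eqref{eq:diss} applied to $\tilde v$, the function $\tilde v^{\bar y_r}$ is constant whenever $\gamma_r\not\equiv0$. So \eqref{eq:ancient} reads $\Phi_{\mu^+}(\tilde v(t))=w$, that is, $\tilde v\equiv v^*$. Hence $\Hh_-=0$. Since $\Hh$ is non-negative and non-increasing, $\Hh\equiv0$ and $v\equiv v^*$.
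\end{proof}

We now work along a subsequence given by Lemma \ref{lem:scales}. Put
\[
\varphi^N=f^N(u^N),\qquad U_i^N=u^N+\sum_{j\le i}G_j^N*\varphi^N\quad(0\le i\le p),
\]
with $\varphi^N$ and all kernels extended by zero to negative times. By \eqref{eq:exact},
\begin{equation}\label{eq:Ui}
U_i^N(t)=b^N(t)+\int_0^tF^N(u^N(s))\,ds-\sum_{j>i}(G_j^N*\varphi^N)(t).
\end{equation}
Each entry of $G_j^N$ vanishes before $\delta_{j-1}$ and decreases to zero afterwards. Its $L^1(\RR)$ distance from its translate by $h>0$ is therefore twice its integral over $[\delta_{j-1},\delta_{j-1}+h]$. By Lemma \ref{lem:scales},
\begin{equation}\label{eq:equi}
\|G_j^N(\cdot+h_N)-G_j^N\|_{L^1(\RR)}\to0\qquad\text{whenever }|h_N|\ll\eps_j,\quad1\le j\le p+1 .
\end{equation}
We use the Arzel\`a--Ascoli theorem in the following form. If uniformly bounded functions $V^N$ satisfy $V^N(t_N)-V^N(t_N')\to0$ whenever $t_N-t_N'\to0$, then a subsequence converges locally uniformly to a continuous function.

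\begin{lemma}\label{lem:eq}
Let $\Gamma$ be finite, let Assumption \ref{ass:ma} hold, and let the initial conditions be admissible. Suppose that the $u^N$ are uniformly bounded on intervals $[0,T_N]$, and that either $T_N$ is bounded or the start is empty. Then for every $t_0>0$,
\[
\sup_{t_0\le t\le T_N}\|u^N(t)-\Psi(U^N_p(t))\|\to0 .
\]
\end{lemma}

\begin{proof}
Let $\mu^i_r=\sum_{j\le i}\int_0^\infty\gamma_{jr}$. Then $\mu^0=0$, and $\mu^p=m$ by Lemma \ref{lem:scales}(c). The functions $\varphi^N$ and $U_i^N$ are uniformly bounded on $[0,T_N]$. We show by induction on $i$ that $u^N-\Psi_{\mu^i}(U_i^N)\to0$ uniformly on $[t_0,T_N]$, for every $t_0>0$. For $i=0$ the difference is zero.

Assume the claim for $i-1$. Take any subsequence and any $t_N\in[t_0,T_N]$. We may assume that $U_i^N(t_N)\to w$, and it suffices to show that $u^N(t_N)\to\Psi_{\mu^i}(w)$ along a further subsequence.

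Consider the times $t_N+\eps_it$ with $t\le0$. For bounded $t$ and large $N$, they exceed $t_0/2$. Since $\eps_i\ll\eps_j$ for $j>i$, it follows from \eqref{eq:Ui}, \eqref{eq:equi} and admissibility that $U_i^N(t_N+\eps_it)\to w$ locally uniformly in $t$. By \eqref{eq:equi} with $j=i$, the Arzel\`a--Ascoli theorem applies to
\[
t\mapsto(G_i^N*\varphi^N)(t_N+\eps_it)=\int_0^\infty\eps_iG_i^N(\eps_is)\,\varphi^N\big(t_N+\eps_i(t-s)\big)\,ds .
\]
So $U^N_{i-1}=U^N_i-G^N_i*\varphi^N$, evaluated at $t_N+\eps_it$, converges locally uniformly along a subsequence.

By the induction hypothesis, $u^N(t_N+\eps_it)$ then converges locally uniformly to a bounded continuous function $v(t)$, and the limit of $U^N_{i-1}(t_N+\eps_it)$ is $\Phi_{\mu^{i-1}}(v(t))$. By Lemma \ref{lem:scales}(a) and dominated convergence, the integral above tends to $\int_0^\infty G_i(s)f(v(t-s))\,ds$. Hence $v$ satisfies \eqref{eq:ancient} with $\mu=\mu^{i-1}$ and $\gamma_r=\gamma_{ir}$. Lemma \ref{lem:ancient} gives $v(0)=\Psi_{\mu^i}(w)$, as required.
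\end{proof}

\subsection*{Proof of Proposition \ref{prop:structure}}

Apply Lemma \ref{lem:scales} and put $m_r=\sum_{i\le p}\int_0^\infty\gamma_{ir}$. The matrices $M=\lim_{s\to\infty}\Gamma(s)$ and $g$ are determined by $\Gamma$, so they do not depend on the subsequence.

Since $g$ is a matrix of exponential polynomials, we can write $g(t)=Ce^{tA}B$. Choose $A$ of minimal size $q$. A minimal realisation is controllable and observable \cite{Kal}: the columns of the matrices $e^{tA}B$, $t>0$, span $\RR^q$, and so do the rows of the matrices $Ce^{tA}$. Hence there are finitely many times $t_j>0$ such that the block matrix $(g(t_i+t_j))_{i,j}$ has rank $q$. It is a limit of the matrices $(G^N(t_i+t_j))_{i,j}$, which have rank at most $n$ by \eqref{eq:J}. Thus $q\le n$.\qed

\subsection*{Proof of Theorem \ref{thm:main}}

Fix $T>0$ and $R\ge\|b(T)\|+2$. Let $T_N$ be the minimum of $T$ and the first time at which $\|u^N\|=R$. The solution exists on $[0,T_N]$, because $\xin^N$ solves a linear equation with bounded forcing while $u^N$ is bounded. By \eqref{eq:exact},
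\[
0\le u^N(t)\le b^N(t)+\int_0^tF^N(u^N(s))\,ds .
\]
So $\|u^N(t)\|\le\|b^N(T)\|+Kt$ on $[0,T_N]$, and $\liminf T_N>0$. This proves the first assertion of (b).

\emph{Part (a).} Any two solutions $z,\tilde z$ of \eqref{eq:limit} on a compact interval satisfy
\[
\|z(t)-\tilde z(t)\|\le K\|\Phi(z(t))-\Phi(\tilde z(t))\|\le K'\int_0^t\|z(s)-\tilde z(s)\|\,ds ,
\]
by Lemma \ref{lem:Phi}. They coincide by Gronwall's inequality.

Given any subsequence, pass to a further one as in Lemma \ref{lem:scales}, with $T_N\to T_*>0$. On $[0,T_N]$ let
\[
V^N(t)=U_p^N(t)-b^N(t)=\int_0^tF^N(u^N(s))\,ds-(G^N_{p+1}*\varphi^N)(t),
\]
and extend $V^N$ as a constant to $[T_N,T]$. By \eqref{eq:equi}, we may assume that $V^N$ converges uniformly to a continuous function $V$. On $[0,T_*]$ we have $b+V\ge0$, so we can define $z=\Psi(b+V)$ there.

By Lemma \ref{lem:eq}, $u^N\to z$ locally uniformly on $(0,T_*)$, and $u^N(T_N)\to z(T_*)$. Dominated convergence and Lemma \ref{lem:scales}(b) give $V=\int_0^\cdot F(z)-g*f(z)$. Thus $z$ solves \eqref{eq:limit} on $[0,T_*]$. This proves existence, and uniqueness yields the maximal solution.

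Now let $T<T_{\max}$, and take $R>\max_{[0,T]}\|z\|$ as well. Since $\|u^N(T_N)\|\to\|z(T_*)\|<R$, we have $T_N=T$ for large $N$. Lemma \ref{lem:eq} gives uniform convergence on $[t_0,T]$. The limit does not depend on the subsequence, so the whole sequence converges.

For an empty start, $U_p^N\to\Phi(z)$ uniformly on $[0,T]$. If row $k$ of $M$ is zero, then $\Phi(z)_k=z_k$ and
\begin{equation}\label{eq:row}
0\le (U^N_p)_k-u^N_k\le K\sum_r\int_0^{\delta_p}G^N_{kr}\to0 .
\end{equation}
This proves the last assertion of (a).

\emph{Part (b).} For $\delta>0$, monotonicity gives
\begin{equation}\label{eq:mono}
\Gamma^N_{kr}(1)\le(1-e^{-\delta})^{-1}\int_0^\delta G^N_{kr},
\end{equation}
so $\int_0^\delta G^N_{kr}\to\infty$. If the $u^N$ are bounded on $[0,T]$, then \eqref{eq:exact} gives $G^N_{kr}*\varphi_r^N\le K$ there. Integrating over $[0,T]$, we find
\[
\int_0^{T-\delta}\varphi^N_r\cdot\int_0^\delta G^N_{kr}\le KT .
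\]
Hence $\limsup_N\int_0^T\varphi_r^N\le K\delta$ for every $\delta\in(0,T)$. Since $f^N_r\to f_r$ locally uniformly, the claim follows.\qed

\subsection*{Proof of Corollaries \ref{cor:zero} and \ref{cor:ma}}

If $\Gamma=0$, then $M=0$ and $g=0$, and (ii) follows from Theorem \ref{thm:main}(a). Conversely, assume (ii). Fix $r$ and choose a positive $b$ with $f_r(b)>0$. For some $\delta>0$ and all large $N$, the function $\varphi_r^N$ is bounded below by a positive constant on $[0,\delta]$. By \eqref{eq:exact} and (ii), $(G^N*\varphi^N)(\delta)\to0$. All terms of this convolution are non-negative, so $\int_0^\delta G^N_{kr}\to0$ for every $k$. By \eqref{eq:mono}, $\Gamma_{kr}=0$.

In Corollary \ref{cor:ma}, each $f_r$ is a positive multiple of $u^{y_r}$. If $\Gamma$ is finite, Assumption \ref{ass:ma} holds, so Theorem \ref{thm:main}(a) applies. The limit is positive for small $t$ because $z(0)=\Psi(b)$ is positive. If $\Gamma_{kr}=\infty$, then Theorem \ref{thm:main}(b) and Fatou's lemma show that any pointwise limit $z$ satisfies $z(t)^{y_r}=0$ for almost all small $t$.\qed

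\subsection*{Proof of Theorem \ref{thm:long}}

We work along a subsequence as in Lemma \ref{lem:scales}. Put
\[
\xi^N(t)=\int_0^te^{(t-s)A}B\varphi^N(s)\,ds,\qquad \omega^N=(U_p^N,\xi^N),\qquad D^N=G^N_{p+1}-g .
\]
By the proof of Theorem \ref{thm:main}, $\omega^N\to\omega$ uniformly on compact intervals. By \eqref{eq:Ui},
\begin{equation}\label{eq:long}
U_p^N(t)+C\xi^N(t)=u^N(0)+\int_0^tF^N(u^N(s))\,ds-(D^N*\varphi^N)(t).
\end{equation}
We claim that, for each $h>0$,
\begin{equation}\label{eq:D}
\|\Pi^ND^N\|_{L^1(\RR)}\to0,\qquad\|D^N(\cdot+h)-D^N\|_{L^1(\RR)}\to0 .
\end{equation}
On bounded intervals, both statements follow from Lemma \ref{lem:scales}(b). An exponential polynomial that tends to zero is integrable, so the tail of the first integral is controlled by \eqref{eq:tail}. By monotonicity, the tail of the second beyond $K$ is entrywise at most $h(G^N(K)+g(K))$. This converges to $2hg(K)$, which is small for large $K$.

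Let $\omega^*$ be the limiting equilibrium. Fix $\eps\in(0,\eps_0)$, and choose $T_0$ with $\|\omega(t)-\omega^*\|\le\eps/2$ for $t\ge T_0$. Suppose that for infinitely many $N$ there is a first time $T_N>T_0$ with $\|\omega^N(T_N)-\omega^*\|=\eps$. Then $T_N\to\infty$. Since $0\le u^N\le U_p^N$, the $u^N$ are uniformly bounded on $[0,T_N]$, and Lemma \ref{lem:eq} applies.

By \eqref{eq:Ui}, \eqref{eq:equi} and the equation $(\xi^N)'=A\xi^N+B\varphi^N$, a subsequence of $\omega^N(T_N+\cdot)$ converges locally uniformly on $(-\infty,0]$. Call the limit $\tilde\omega=(\tilde w,\tilde\xi)$. By Lemma \ref{lem:eq}, $u^N(T_N+\cdot)\to\Psi(\tilde w)$. Taking increments in \eqref{eq:long} and using the second part of \eqref{eq:D}, we see that $\tilde\omega$ solves the differential equation in \eqref{eq:limitode}. Applying $\Pi^N$ to \eqref{eq:long} and using the first part, we see that $\tilde\omega$ lies in $\Omega$.

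We also have $\|\tilde\omega-\omega^*\|\le\eps$ on $(-\infty,0]$. As $\omega^*$ is attracting, $\|\tilde\omega(0)-\omega^*\|\le\rho(t)$ for every $t$, and so $\tilde\omega(0)=\omega^*$. This contradicts $\|\tilde\omega(0)-\omega^*\|=\eps$.

Therefore, for large $N$, the solution exists for all times and $\|\omega^N-\omega\|\le3\eps/2$ on $[T_0,\infty)$. Since $\eps$ is arbitrary, $U_p^N\to w$ uniformly on $[0,\infty)$. Lemma \ref{lem:eq}, applied with an arbitrary sequence $T_N$, gives the conclusion. If $M=0$, use \eqref{eq:row} instead.\qed

\end{document}
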